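# The codimension two transfer by cutting and pasting a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kubota's theorem on the codimension two transfer of the Higson–Roe exact sequence. The transfer comes from one extension of path algebras, and it kills every cycle that misses the submanifold. Cutting and pasting then reduces all its values to a commutator on the 2-torus. We also show that the two formulas for ρ-invariants are false as originally printed, and we prove them under the hypotheses that the original proof uses tacitly.

## 1. Introduction

Let $M$ be a closed connected $n$-manifold. Let $N$ be a closed connected submanifold with tubular neighbourhood $U=D^2\times N$. Assume that $\pi=\pi_1N\to\Gamma=\pi_1M$ is injective and that $\pi_2N\to\pi_2M$ is onto. Put $E=M\setminus\mathring U$ and $X=\widetilde M/\pi$, and identify $U$ with its preferred lift to $X$.

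Completions are maximal. The Higson–Roe sequence is
$$\cdots\to S_*(M)\to K_*(M)\to K_*(C^*\Gamma)\to S_{*-1}(M)\to\cdots,$$
where $S_*(M)=K_{*+1}(D^*(\widetilde M)^\Gamma)$ and $K_*(M)=K_{*+1}(Q^*(\widetilde M)^\Gamma)$.

**Known results.** Following Gromov and Lawson, Hanke, Pape and Schick [HPS] showed that the index of $N$ obstructs positive scalar curvature (psc) on $M$. Transfers from $M$ to $N$ were constructed by Nitsche, Schick and Zeidler [NSZ] in K-homology, by Kubota and Schick [KS] for group C\*-algebras, and by Luo [L] in L-theory. Kubota [K, Theorem 1.1] extended the first two to the whole Higson–Roe sequence. His is the only proof I know of. We prove his theorem in the following form.

**Theorem A.** *There is a map $\tau$ of degree $-2$ from the Higson–Roe sequence of $M$ to that of $N$ with these properties.*

1. *On $K_*(C^*\Gamma)$ it is the Kubota–Schick map.*
2. *On $K_*(M)$ it is the transfer $K_*(M)\to K_*(U,\partial U)\cong K_{*-2}(N)$ of* [NSZ].
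3. *Let $M$ be spin, with a psc metric $g_M$ equal to $g_{D^2}+g_N$ on $U$, where $g_{D^2}$ is Euclidean. Assume*

   **(H1)** *$g_M|_E$ extends to a psc metric on $M\setminus N$ with a cylindrical end $ds^2+\ell^2d\theta^2+g_N$.*

   *Then $\tau\rho(g_M)=\rho(g_N)$.*
4. *Let $f:M'\to M$ be an oriented homotopy equivalence, transverse to $N$, whose restriction $f_N:N'=f^{-1}N\to N$ is a homotopy equivalence. Assume*

   **(H2)** *the lift $X'\setminus N'\to X\setminus N$ is an isomorphism on homology with coefficients in $\mathbb C[\mathbb Z\times\pi]$.*

   *Then $\tau\rho_{\rm sgn}(f)=2\rho_{\rm sgn}(f_N)$.*

In (H2), the factor $\mathbb Z$ records winding around $N$; see Lemma 1.

**The two hypotheses.** Neither appears in the statement in [K], but the proof there uses both. Paragraph 4.8 asserts that the extension in (H1) exists. Paragraph 4.10 asserts that the map in (H2) is a homotopy equivalence, which is stronger than (H2). Neither assertion is automatic.

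**Theorem B.** *There is a pair $(M,N)$ for which no map $S_n(M)\to S_{n-2}(N)$ satisfies* (3) *without* (H1), *and none satisfies* (4) *without* (H2).

Without these hypotheses, both formulas still hold modulo the image of $K_{n-1}(C^*\pi)$, because by (2) their two sides agree in $K_{n-2}(N)$.

**What is simpler.** The proof in [K] passes through a group cocycle, twisted crossed products and lifts of pseudolocal operators. It then uses boundary formulas for ρ-invariants on noncompact manifolds, the partitioned manifold theorem and geometric K-homology. We use none of these. We glue $\mathbb T^2\times N$ to $M$ along $U$. In the resulting space, $M$ and $\mathbb T^2\times N$ differ by cycles that miss $N$, so it is enough to compute $\tau$ on the torus.

The representation $\lambda$ below is that of [KS], and the rotation in §5 is familiar from relative index theory [B]. No result of [K] is used. Sections 2–5 also hold in real K-theory. The separate theorem of [K] on cyclic cohomology is not treated here.

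## 2. Standard tools

Let $Y$ be a compact connected polyhedron. Fix a countable dense family $P$ of points, each listed infinitely often. Homotopy classes of paths between members of $P$ span a \*-algebra under concatenation and reversal. Its enveloping C\*-algebra
$$C^*(Y)\cong\mathbb K\otimes C^*\pi_1Y$$
is the equivariant Roe algebra of $\widetilde Y$. We use the same definition for noncompact spaces.

Call a bounded uniformly continuous function $a:[0,\infty)\to C^*(Y)$ *controlled* if, for each $\varepsilon>0$ and all large $t$, $a_t$ lies in the closed span of the paths of diameter less than $\varepsilon$. Yu's localization algebra $L(Y)$ is the closure of the controlled functions. Let $L_0(Y)$ be the ideal where $a_0=0$. The letter $\mathsf A$ will stand for any of $L_0$, $L$ and $C^*$.

**The exact sequence.** The K-theory sequence of $0\to L_0(Y)\to L(Y)\to C^*(Y)\to0$ is naturally isomorphic to the Higson–Roe sequence [XY, Proposition 6.1 and its maximal version]. It is functorial in $Y$ and independent of $P$. Operators on other modules over $Y$, such as $L^2$-spaces, also define classes in it [WY, Chapter 6]. The pointwise tensor product gives external products $K_*L(Y_1)\otimes K_*\mathsf A(Y_2)\to K_*\mathsf A(Y_1\times Y_2)$ for $\mathsf A=L,L_0$.

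**ρ-classes.** Let $W\to Y$ be a map from a closed $n$-manifold. Let $D$ be a Dirac operator on $W$, twisted by the flat $C^*\pi_1Y$-bundle. Let $\mathcal D$ be an invertible self-adjoint operator that differs from $D$ by a bounded operator and has the same grading and Clifford symmetries. As in [Z], the homomorphism
$$C_0(\mathbb R)\ni\varphi\longmapsto\big(t\mapsto\varphi(\mathcal D/t)\big)$$
defines $\rho(\mathcal D)\in K_nL_0(Y)$. This is the index class of the path $\chi(\mathcal D/t)$, for a normalizing function $\chi$. So under [XY, §6] it is the usual class $[\operatorname{sgn}\mathcal D]$.

If $|\mathcal D|,|\mathcal D'|\ge\kappa\ge0$, the resolvents of $\mathcal D/t$ and $\mathcal D'/t$ at $\pm i$ differ by at most $t\|\mathcal D-\mathcal D'\|/(t^2+\kappa^2)$. Hence a bounded perturbation does not affect membership of $L(Y)$, and $\rho$ is constant along norm-continuous paths of invertible perturbations.

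The class $\rho$ is natural in $Y$, and
$$\rho(D_1\hat\otimes1+1\hat\otimes\mathcal D)=[D_1]\times\rho(\mathcal D).\tag{2.1}$$
As in [Z], one checks this for each $t$ on the generators $e^{-x^2}$ and $xe^{-x^2}$.

## 3. The transfer

Call a compact connected polyhedron $Y$ *admissible* if it contains $U$ as a subpolyhedron, $\mathring D^2\times N$ is open in $Y$, and $N\to Y$ is injective on $\pi_1$ and onto on $\pi_2$. Put $Y^\circ=Y\setminus N$ and choose $P$ in $Y^\circ$. In this section $X=\widetilde Y/\pi\supset U$, equipped with all lifts of $P$.

**Lemma 1** (cf. [HPS]). *The angle $U\setminus N\to\mathbb R/\mathbb Z$ extends to a map $u:X\setminus N\to\mathbb R/\mathbb Z$. The extension is unique up to relative homotopy.*

*Proof.* The pair $(X,U)$ is 2-connected. So $H^k(X\setminus\mathring U,\partial U)=H^k(X,U)=0$ for $k\le2$. ∎

For a path $\tilde c$ in $X\setminus N$, lift $u\tilde c$ to $\mathbb R$. Let $w(\tilde c)$ be the integer part of its end minus the integer part of its start. This winding number is additive and homotopy invariant. With $z$ the generator of $C^*\mathbb Z$, we obtain two \*-homomorphisms
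$$q:C^*(Y^\circ)\to C^*(Y),\qquad \lambda:C^*(Y^\circ)\to\mathcal M\big(C^*\mathbb Z\otimes C^*(X)\big),$$
$$q(c)=c,\qquad\lambda(c)=\sum_{\tilde c\text{ lifts }c}z^{w(\tilde c)}\otimes\tilde c .$$

Define $L(Y^\circ)$ and $L_0(Y^\circ)$ as before, with one more condition on a controlled function $a$. The short paths must have *bounded winding*: the net angle around $N$ of each subarc in $U$ is at most a constant depending only on $a$.

**Lemma 2.** *On the closed span of the sufficiently short paths in $Y$, the map $q$ has a bounded linear section $\sigma$. It takes paths of diameter $\varepsilon$ to paths of bounded winding and of diameter $o(1)$ as $\varepsilon\to0$.*

*Proof.* Cover $Y^\circ$ by finitely many simply connected sets as follows. Near $N$, use products of a small convex ball in $N$ with a punctured disc from which one of three disjoint closed sectors has been removed. Elsewhere, use stars of a fine triangulation. Any two close points lie in a common set. Any two close points of a set are joined inside it by a short path of bounded winding.

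Partition $P$ into finitely many parts $P_i$ according to which sets contain a point. For each pair $i,j$, choose a set $O_{ij}\supset P_i\cup P_j$ if there is one. Let $\sigma$ replace a short path from $P_j$ to $P_i$ by the path in $O_{ij}$ with the same ends.

Small loops in $Y$ are contractible, so $q\sigma=1$. On each of the finitely many blocks $\sigma$ is isometric, since both norms are that of $C^*(O_{ij})\cong\mathbb K$. ∎

Let $\mathsf A(U\subset X)$ denote $C^*(X)$ if $\mathsf A=C^*$, the algebra $L(U)+C_0([0,\infty),C^*(X))$ if $\mathsf A=L$, and the ideal of this algebra where $a_0=0$ if $\mathsf A=L_0$. Then
$$K_*\mathsf A(U\subset X)=K_*\mathsf A(U)=K_*\mathsf A(N).$$
For $C^*$, the first equality holds because $\pi_1U=\pi_1X$. For $L$, it holds because the two algebras agree modulo their contractible ideals $C_0$. For $L_0$, use the five lemma.

**Lemma 3.** *The map $q:\mathsf A(Y^\circ)\to\mathsf A(Y)$ is onto, and $\lambda$ maps its kernel $I_{\mathsf A}$ into $C^*\mathbb Z\otimes\mathsf A(U\subset X)$.*

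*Proof.* First let $\mathsf A=C^*$. Paths can be pushed off $N$, so $q$ is onto. By maximality, its kernel is the closed span of the differences $c-c'$ of paths homotopic in $Y$. Only finitely many lifts of the homotopy meet the compact set $N\subset X$. All other lifts cancel in $\lambda(c-c')$, which is therefore a finite sum.

Now let $\mathsf A=L$. The first case handles functions vanishing at infinity, so only large $t$ matters. A controlled $a$ lifts to $\sigma(a_t)$, so $q$ is onto.

Since $\sigma$ is bounded, an element of $I_L$ is uniformly approximated, for large $t$, by functions $a_t-\sigma qa_t$ with $a$ controlled. Their values lie in the closed span of differences $c-c'$ of short paths with the same ends and bounded winding. Such paths are joined by a small homotopy in $Y$, so only a lift inside $U\subset X$ can contribute to $\lambda(c-c')$. Thus
$$\lambda(a_t-\sigma qa_t)=\sum_{|j|\le k}z^j\otimes b_{j,t},$$
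with $k$ independent of $t$. The Fourier coefficients $b_j$ are controlled functions with values in $C^*(U)$, as required.

The case of $L_0$ follows by taking kernels of evaluation at $0$. ∎

Let $\beta:K_*(C^*\mathbb Z\otimes B)\to K_{*-1}(B)$ be the boundary map of the Toeplitz extension. This is the Künneth projection, and we fix its sign in Lemma 4(c). Define
$$\tau:\ K_*\mathsf A(Y)\xrightarrow{\ \partial\ }K_{*-1}(I_{\mathsf A})\xrightarrow{\ \lambda_*\ }K_{*-1}\big(C^*\mathbb Z\otimes\mathsf A(U\subset X)\big)\xrightarrow{\ \beta\ }K_{*-2}\mathsf A(N).$$

Each arrow commutes with the maps $L_0\to L\to C^*$. The two boundary maps $\partial$ and $\beta$ each anticommute with the connecting map. **So $\tau$ is a map of Higson–Roe sequences.**

The construction is compatible with enlarging $P$. Changing $u$ conjugates $\lambda$ by a diagonal unitary equal to $1$ over $U$. This unitary is a multiplier of the target, so $\tau$ does not change.

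**Proof of Theorem A(1).** On loops at one point, $\lambda$ is the monodromy representation of $\pi_1E$ on $\bigoplus_{\Gamma/\pi}C^*(\mathbb Z\times\pi)$ used in [KS]. It descends to a map $\bar\lambda$ from $C^*\Gamma$ to the Calkin algebra. The Kubota–Schick map is by definition $\beta\,\partial_{\rm Calkin}\bar\lambda_*$, and naturality of boundary maps gives $\partial_{\rm Calkin}\bar\lambda_*=\lambda_*\partial$. The signs agree because both maps send the index of $\mathbb T^2$ to $1$. ∎

## 4. Reduction to the torus

**Lemma 4.**

(a) *If a map $W\to Y$ from a compact polyhedron misses $N$, then $\tau$ kills the image of $K_*\mathsf A(W)$.*

(b) *If $Y_1\subset Y$ is admissible and $\pi_1$-injective, the transfer of $Y$ restricts to that of $Y_1$.*

(c) *For $Y=\mathbb T^2\times N$ and $\mathsf A=L,L_0$, we have $\tau([\mathbb T^2]\times x)=x$.*

*Proof.* (a) These classes lift to $\mathsf A(Y^\circ)$, so $\partial$ kills them.

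(b) The covering $X_1$ is a component of the preimage of $Y_1$ in $X$. The other components miss $N\subset X$. So they contribute nothing to $\lambda(c-c')$ when $c$ and $c'$ are homotopic in $Y_1$.

(c) Tensor the extension for $(\mathbb T^2,\mathrm{pt})$ with $\mathsf A(N)$. The result maps to the extension for $\mathbb T^2\times N$, compatibly with $\lambda$. Hence $\tau([\mathbb T^2]\times x)=\tau[\mathbb T^2]\cdot x$, where $\tau[\mathbb T^2]\in K_0(\mathrm{pt})=\mathbb Z$.

The loop $m$ around the puncture defines a class $[m]\in K_1(I_{C^*})$. It is a commutator in the punctured torus, so by exactness $[m]=\partial y$ for some $y\in K_2(C^*\mathbb Z^2)$. Exactly one lift of $m$ to $\mathbb R^2$ winds around the origin. So $\lambda_*[m]=[z]$ and $\tau y=\pm1$.

The assembly map $K_2(\mathbb T^2)\to K_2(C^*\mathbb Z^2)$ is onto, by the classical Baum–Connes isomorphism for $\mathbb Z^2$. The group $K_2(\mathbb T^2)$ is generated by $[\mathbb T^2]$ and classes killed by (a). Therefore $\tau[\mathbb T^2]=\pm1$. We choose the sign of $\beta$ to make it $1$. ∎

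From now on,
$$Y=M\cup_U(\mathbb T^2\times N).$$
Its fundamental group is $\Gamma*_\pi(\mathbb Z^2\times\pi)$, so both pieces are $\pi_1$-injective. Its universal cover is a tree of copies of $\widetilde M$ and $\mathbb R^2\times\widetilde N$, glued along copies of $\widetilde U$. Each $\widetilde U$ is simply connected and surjects onto $H_2$ of both adjacent pieces. By Mayer–Vietoris, any one copy surjects onto $H_2(\widetilde Y)=\pi_2Y$. So $Y$ is admissible, and by (b) we may compute all transfers in $Y$.

**Proof of Theorem A(2).** Let $\tau'$ be the composite $K_*(Y)\to K_*(Y,Y\setminus\mathring U)\cong K_{*-2}(N)$. It satisfies $\tau'([\mathbb T^2]\times x)=x$. So for any $y$, the class $y-[\mathbb T^2]\times\tau'y$ comes from $Y\setminus\mathring U$, by exactness. Now (a) and (c) give $\tau y=\tau'y$. ∎

## 5. Cutting and pasting

Let $\Sigma=\mathbb T^2\setminus\mathring D^2$. Let $Q$ be a second copy of $\Sigma\times N$, regarded as another filling of $\partial U$ that shares a boundary collar $Z$ with $U$. Map $Q$ to $Y^\circ$ by including $Z$ and folding the rest back onto $Z\cup(\Sigma\times N)$. Consider two closed manifolds over $Y$:
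$$W=\underbrace{(E\cup U)}_{M}\ \sqcup\ \big((\Sigma\times N)\cup Q\big),\qquad W^\sharp=(E\cup Q)\ \sqcup\ \underbrace{\big((\Sigma\times N)\cup U\big)}_{\mathbb T^2\times N}.$$
The two components containing $Q$ miss $N$. We will show that $W$ and $W^\sharp$ have the same ρ-class.

The manifold $W$ contains two copies of $Z$. We give them the same geometry and regard sections over them as pairs of sections over $Z$. Let $\phi$ be a function of the collar coordinate, equal to $0$ near the outer end and $\pi/2$ near the inner end. For $0\le s\le1$, twist a Dirac operator $D$ on $W$ by the flat connection
$$d_s=d+s\,d\phi\,J,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
This gives a norm-continuous path $D_s$ of bounded perturbations of $D$.

Define a unitary $V:L^2(W)\to L^2(W^\sharp)$ as the identity on the outer pieces, $e^{\phi J}$ on the collars, and the signed exchange of $U$ and $Q$ further inside. Since $e^{\phi J}d_1e^{-\phi J}=d$, it carries $D_1$ to the Dirac operator of $W^\sharp$. It also commutes with functions on $Y$, so it preserves ρ-classes.

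**Proof of Theorem A(3).** Give $\mathbb T^2$ a flat metric containing the disc. After a $C^2$-small cut-off, the metric in (H1) agrees with $g_M$ on a thin collar $Z$. Cut off its cylindrical end and attach $\Sigma\times N$ with a product psc metric. To obtain that metric, scale up a metric on $\Sigma$ with cylindrical boundary until its curvature is small, and adjust the boundary length along a long, slowly varying cylinder.

This gives $Q$ a psc metric. The spin structure on $\partial U$ extends over $\Sigma\times N$, so $W$ and $W^\sharp$ are spin psc manifolds.

The twist is flat, so the Lichnerowicz formula gives $D_s^2\ge\frac14\min\operatorname{scal}>0$ for all $s$. Hence $\rho(W)=\rho(W^\sharp)$ in $S_n(Y)$. Apply $\tau$, and use Lemma 4 and (2.1):
$$\tau\rho(g_M)=\tau\rho(g_{\mathbb T^2}+g_N)=\tau\big([\mathbb T^2]\times\rho(g_N)\big)=\rho(g_N).\qquad∎$$

## 6. The signature operator

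The argument is the same, with cohomology in place of the Lichnerowicz formula. We first put the Hilsum–Skandalis operator [HS] in a convenient form.

### 6.1. The operator

Let $f:W'\to W$ be a smooth degree one map of closed oriented $n$-manifolds. Forms have coefficients in a flat bundle of Hilbert modules on $W$, or in its pullback. We test invertibility in a faithful representation, so we may treat the fibres as Hilbert spaces. By the de Rham theorem, $L^2$-forms then compute ordinary cohomology with these local coefficients.

We use the conventions of [Wa]. Thus $\gamma=(-1)^{\deg}$, and $\star$ is the chirality involution, with $\star d\star=(-1)^{n+1}d^*$. Put $x^\dagger=\star x^*\star$. Write $x\sim y$ if $x-y=dh+h'd$ with $h,h'$ bounded.

Choose vector fields $v_j$ on $W$, and let $\psi_x$ be the time one flow of $\sum x_jv_j$. Require $(x,y)\mapsto\psi_xf(y)$ to be a submersion for small $x$. Let $\Theta$ be a smooth average of $\psi_x^*$ over such $x$. Then $T=f^*\Theta$ is the bounded chain map of [HS]. The flows give $\Theta\sim1$. Since $f$ has degree one, $T^\dagger T=\Theta^\dagger\Theta\sim1$.

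Suppose $f$ is an isomorphism on cohomology with the given coefficients. The cone of $T$ is then an exact Hilbert complex, so it has a bounded contraction by the closed range theorem. Thus $T$ has a homotopy inverse, and $TT^\dagger\sim1$ as well. On forms on $W\sqcup W'$, put
$$b=i\gamma\begin{pmatrix}0&-T^\dagger\\T&0\end{pmatrix},\qquad \mathcal D_f=d+d^*+\alpha(b+b^*),\qquad\epsilon=\star\oplus(-\star).$$
Then $bd=-db$ and $b^2\sim1$. For even $n$, $\mathcal D_f$ is odd for the grading $\epsilon$. For odd $n$, it commutes with $\epsilon$, and we restrict it to $\epsilon=1$.

**Lemma 5.** *Let $a$ be bounded, with $ad=-da$, $ab+ba\sim2$, and $a^2\sim\mu$ for a number $\mu\ge0$. Put $\delta=d+\alpha a$. Then $|\delta+\delta^*|\ge\kappa\alpha$ for some $\kappa>0$ and all small $\alpha>0$. The constants depend only on the norms of $a$, $b$ and the homotopies.*

*Proof.* Let $\xi$ be a unit vector in the domain, and put $e=\|\delta\xi\|+\|\delta^*\xi\|$. If $x\sim0$, then $\langle x\xi,\xi\rangle=O(e+\alpha)$. Pairing the identity $\delta b+b\delta=\alpha(ab+ba)$ with $\xi$ gives $2\alpha=O(e)+O(\alpha^2)$. So $\alpha=O(e)$. Since $\delta^2=\alpha^2a^2$,
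$$\|(\delta+\delta^*)\xi\|^2\ge\tfrac12e^2+2\alpha^2\operatorname{Re}\langle a^2\xi,\xi\rangle\ge\tfrac12e^2-O(\alpha e^2).\qquad∎$$

Taking $a=b$ shows that $\mathcal D_f$ is invertible for small $\alpha$. Linear interpolation shows that $\rho(\mathcal D_f)$ depends only on the chain homotopy class of $T$.

**Lemma 6.** *If $f$ is a homotopy equivalence, then $\rho(\mathcal D_f)=\rho_{\rm sgn}(f)$.*

*Proof.* Put $x^\ddagger=\epsilon x^*\epsilon$ and
$$R=\begin{pmatrix}1&0\\T&1\end{pmatrix},\qquad\nu=i\gamma\begin{pmatrix}0&-T^\dagger\\0&0\end{pmatrix}.$$
By definition [HS; Wa, §3; PS2], $\rho_{\rm sgn}(f)$ is the class of the signature operator of an exact complex. Its differential is $d+\alpha\nu$, and its Hermitian form is $\epsilon R^\ddagger(1+\alpha k)R$ for a certain $k=k^\ddagger$. As in those references, we may take $T$ and $k$ to be smoothing.

The operator $(1+\alpha k)^{1/2}R$ is an isometry from this form to the standard form $\epsilon$. The inner products compatible with a form make up a contractible set, so after this isometry we may use the standard one. The differential becomes $d+\alpha b'+O(\alpha^2)$, where
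$$b'=R\nu R^{-1}+\tfrac12(kd-dk)\sim i\gamma\begin{pmatrix}1&-T^\dagger\\T&-1\end{pmatrix}.$$
For $a=(1-s)b+sb'$ with $0\le s\le1$, we have $a^2\sim1-s^2$ and $ab+ba\sim2$. By Lemma 5 we can remove the $O(\alpha^2)$ term and then deform $b'$ to $b$, all through invertible operators. ∎

### 6.2. Proof of Theorem A(4)

The class $\rho_{\rm sgn}(f)$ is independent of the metrics and depends only on the homotopy class of $f$ [PS2]. So we may assume that $f=\mathrm{id}\times f_N$ over a neighbourhood of $U$, with product metrics. Extend $f$ by $\mathrm{id}\times f_N$ over the other product pieces of $W$ and $W^\sharp$.

On all product pieces, choose the $v_j$ to be pulled back from the same fields on $N$. Then $\Theta$, $T$, $b$ and the homotopy $\Theta\sim1$ preserve the pieces. On the product pieces they act only in the $N$ variable, with the usual signs. Hence $T$ remains a chain map, and $\Theta\sim1$ remains true, when $d$ is replaced by $d_s$ on source and target. Also $V$ carries the operator $b$ of $W$ to that of $W^\sharp$.

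*Step 1: $\rho(W)=\rho(W^\sharp)$.* Let $G=\pi_1E$. Let $\mathcal C$ be the cellular mapping cone of $f^{-1}E\to E$, a finite free complex over $\mathbb CG$. As $f$ is a homotopy equivalence over $M$, $U$ and $\partial U$, Mayer–Vietoris shows that $\mathcal C$ is contractible over $\mathbb C\Gamma$. So, with coefficients from $Y$, $f$ is a cohomology isomorphism on every piece of $W$.

The connection $d_s$ is gauge equivalent to $d$ on the outer pieces together with the collars, and also on the inner pieces together with the collars. By Mayer–Vietoris again, $f$ is an isomorphism on $d_s$-cohomology. The contractions of the cones are uniformly bounded, by continuity in $s$. Lemma 5 now shows that $D_s+\alpha(b+b^*)$ is invertible for all $s$ and one small $\alpha$.

*Step 2: $\tau$ kills the components containing $Q$.* Over $(\Sigma\times N)\cup Q$ the map $f$ is a homotopy equivalence, so Lemma 4(a) applies.

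For $E\cup Q$, replace $C^*(Y^\circ)$ by its image under $q\oplus\lambda$. Section 3 applies verbatim and gives the same $\tau$. The class lifts to the corresponding algebra $L_0(Y^\circ)$, and so is killed, provided $\mathcal D_f$ is also invertible with coefficients in $\lambda$. By Mayer–Vietoris, it suffices that $\mathcal C$ be acyclic with these coefficients.

On $G$, the representation $\lambda$ is the sum of the representation $\lambda_M$ belonging to $M$ and a representation of $\Gamma$, as in Lemma 4(b). Let $\Lambda$ be the ring of pairs $(q(a),\lambda_M(a)+k)$, where $a\in\mathbb CG$ and $k$ is a finite matrix over $\mathbb C[\mathbb Z\times\pi]$. It is an extension of $\mathbb C\Gamma$ by the finite matrices.

As a $G$-module, the finite matrices are a sum of copies of $\bigoplus_{\Gamma/\pi}\mathbb C[\mathbb Z\times\pi]$. Hypothesis (H2) says that $\mathcal C$ is acyclic with coefficients in this module, since $f$ is a homotopy equivalence over the other lifts of $U$ and their boundaries. So $\mathcal C\otimes_G\Lambda$ is acyclic. Being finite and free, it is contractible. Hence $\mathcal C$ is acyclic with coefficients in any $\Lambda$-module, in particular in $\lambda$.

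*Step 3: the torus.* On $\mathbb T^2\times N$ we have
$$\mathcal D_f=D^{\rm sgn}_{\mathbb T^2}\otimes1+\gamma\otimes\mathcal D_{f_N},\qquad\epsilon=\star\gamma^n\otimes\epsilon_N.$$
The involution $\iota=\gamma\oplus(-\gamma)$ on $N\sqcup N'$ anticommutes with $\mathcal D_{f_N}$, and $\iota\epsilon_N\iota=(-1)^n\epsilon_N$. Conjugate by $1\otimes\iota$ on the summand where $\star\gamma=-1$ on the torus. The operator becomes
$$D^{\rm sgn}_{\mathbb T^2}\otimes1+\star\otimes\mathcal D_{f_N},$$
and $\epsilon$ becomes $\star\otimes\epsilon_N$ for even $n$ and $1\otimes\epsilon_N$ for odd $n$. This is the graded product in (2.1). The signature operator of a flat torus is two copies of its Dirac operator. So Steps 1 and 2 give
$$\tau\rho_{\rm sgn}(f)=\tau\big(2[\mathbb T^2]\times\rho_{\rm sgn}(f_N)\big)=2\rho_{\rm sgn}(f_N).\qquad∎$$

This completes the proof of Theorem A.

## 7. Proof of Theorem B

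Let $B$ be a closed spin 4-manifold with fundamental group $\mathbb Z/2$. Take $M=S^5\times B$ and $N=S^3\times B$. In each case we change the invariant of $N$ without changing that of $M$.

### 7.1. Metrics

Write $S^5=(D^2\times S^3)\cup(S^1\times D^4)$. Use torpedo metrics on both discs, with the one on $D^2$ nonnegatively curved and flat near its centre. After scaling the two factors of $M$, we get a psc metric $g_M$ equal to $g_{D^2}+g_0$ on a flat unit tube.

A psc spin 7-manifold with fundamental group $\mathbb Z/2$ has psc metrics with different relative eta invariants [BG; PS1, Theorem 1.3]. These invariants factor through the structure group [HR]. So $N$ has a psc metric $g_1$ with $\rho(g_1)\ne\rho(g_0)$. By scaling and Moser's theorem, we may assume that $g_0$ and $g_1$ have the same volume form. Join them by metrics $g_s$ with that volume form.

Put $t=-\log|z|$ on the disc. For functions $\varphi(t)$ and $s(t)$, consider the metric $\hat g=e^{2\varphi}|dz|^2+g_{s(t)}$. The fibres $N$ are minimal, so O'Neill's formula gives
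$$e^{2\varphi-2t}\operatorname{scal}\hat g=-2\varphi''+e^{2\varphi-2t}\operatorname{scal}g_s-\tfrac14s'^2|\partial_sg_s|^2.\tag{7.1}$$
Fix a small $\eta\in(0,\frac14]$. For large $a$, choose smooth functions as follows.

- The function $\varphi$ vanishes near $0$ and has $0\le\varphi'\le\eta$. On $[0,1]$ it satisfies $2\varphi''<e^{-2}\min\operatorname{scal}g_0$. It is concave on $[1,\infty)$, has $\varphi''=-\eta/(2a)$ on $[a,2a]$, and is constant on $[3a,\infty)$.
- The function $s$ rises from $0$ to $1$ on $[a,2a]$, with $|s'|\le2/a$, and is constant on either side.
- We put $\psi=-e^{2a-2t}\chi(t-2a)$, where $\chi$ is a fixed cut-off rising from $0$ to $1$ on $[-1,0]$.

For $x,y\in[0,1]$, let $\hat g_{x,y}$ be the metric built from $xs$ and $\varphi+y\psi$. It is smooth at $z=0$ and extends by $g_M$ outside the tube.

On $[0,a]$, the right side of (7.1) is positive by the choice of $\varphi$. On $[a,2a]$, it is at least $\eta/a-O(a^{-2})>0$. On $[2a,\infty)$, it is positive if $x\in\{0,1\}$. It is also positive there if $y=1$, because $-2\psi''=8e^{2a-2t}$ and $2\varphi\le3a/2$.

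So the edges $(1,0)\to(1,1)\to(0,1)\to(0,0)$ give a path of psc metrics. Scaling $\varphi$ to zero continues it to $g_M$. Hence $\rho(\hat g_{1,0})=\rho(g_M)$.

But near $N$, the metric $\hat g_{1,0}$ is the product of a flat disc with $g_1$. A rescaling and a radial isotopy make this tube the original one. So the formula in (3) cannot hold for both metrics.

### 7.2. Homotopy equivalences

We use a local knot in the sense of Cappell and Shaneson [CS]. By Wall realization [W, Theorems 5.8 and 13A.1], there is a normal cobordism $F:\Omega^8\to N$ from the identity to a homotopy equivalence $f_N:N'\to N$ whose multisignature is not a multiple of the regular representation. Here $\Omega$ is $N\times[0,1]$ with 4-handles attached.

By [PS2], $\rho_{\rm sgn}(f_N)-\rho_{\rm sgn}(\mathrm{id})$ is rationally a nonzero multiple of the image of this multisignature under $K_0(\mathbb C\pi)\to S_7(N)$. The kernel of that map is the image of $K_0(N)$. By the index theorem, it consists of multiples of the regular representation. So $2\rho_{\rm sgn}(f_N)\ne2\rho_{\rm sgn}(\mathrm{id})$.

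The standard embedding of $N\times[0,1]^2$ in $N\times\mathbb R^2$ extends to $\Omega\times[0,1]$, with first component homotopic to $F$. Indeed, the 4-dimensional cores embed disjointly in the 9-dimensional complement by general position. Their framings extend because $T\Omega$ is stably $F^*TN$ and $\pi_3SO(5)=\pi_3SO$. Thus $N'$ embeds in $\mathring D^2\times N$, with projection homotopic to $f_N$.

The submanifold $N'$ is homologous to $0\times N$, so its dual class in $H^2(D^2\times N)$ vanishes. It is therefore the regular zero set of a function $h:D^2\times N\to\mathbb C$. On the boundary, $h$ has degree one along the circle, and $H^1(N;\mathbb Z)=0$. So we can arrange that $h(z,y)=z$ near the boundary and that $|h|\le1$.

Define $f(z,y)=(h(z,y),y)$ on $U$, and let $f$ be the identity on $E$. Then $f:M\to M$ is homotopic to the identity, so $\rho_{\rm sgn}(f)=\rho_{\rm sgn}(\mathrm{id})$. It is transverse to $N$, and its restriction to $f^{-1}N=N'$ is homotopic to $f_N$. So the formula in (4) cannot hold for both $f$ and the identity. ∎

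## References

- [B] U. Bunke, *A K-theoretic relative index theorem and Callias-type Dirac operators*, Math. Ann. 303 (1995).
- [BG] B. Botvinnik, P. Gilkey, *The eta invariant and metrics of positive scalar curvature*, Math. Ann. 302 (1995).
- [CS] S. Cappell, J. Shaneson, *Submanifolds of codimension two and homology equivalent manifolds*, Ann. Inst. Fourier 23 (1973).
- [HPS] B. Hanke, D. Pape, T. Schick, *Codimension two index obstructions to positive scalar curvature*, Ann. Inst. Fourier 65 (2015).
- [HR] N. Higson, J. Roe, *K-homology, assembly and rigidity theorems for relative eta invariants*, Pure Appl. Math. Q. 6 (2010).
- [HS] M. Hilsum, G. Skandalis, *Invariance par homotopie de la signature à coefficients dans un fibré presque plat*, J. reine angew. Math. 423 (1992).
- [K] Y. Kubota, *Codimension 2 transfer of higher index invariants*, arXiv:2103.04741. Numbering refers to the arXiv text.
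- [KS] Y. Kubota, T. Schick, *The Gromov–Lawson codimension 2 obstruction to positive scalar curvature and the C\*-index*, Geom. Topol. 25 (2021).
- [L] Y. Luo, *Codimension 2 transfer of signatures in L theory*, arXiv:2510.22624.
- [NSZ] M. Nitsche, T. Schick, R. Zeidler, *Transfer maps in generalized group homology via submanifolds*, Doc. Math. 26 (2021).
- [PS1] P. Piazza, T. Schick, *Groups with torsion, bordism and rho-invariants*, Pacific J. Math. 232 (2007).
- [PS2] P. Piazza, T. Schick, *The surgery exact sequence, K-theory and the signature operator*, Ann. K-Theory 1 (2016).
- [W] C. T. C. Wall, *Surgery on Compact Manifolds*, 2nd ed., Amer. Math. Soc., 1999.
- [Wa] C. Wahl, *Higher ρ-invariants and the surgery structure set*, J. Topol. 6 (2013).
- [WY] R. Willett, G. Yu, *Higher Index Theory*, Cambridge Univ. Press, 2020.
- [XY] Z. Xie, G. Yu, *Positive scalar curvature, higher rho invariants and localization algebras*, Adv. Math. 262 (2014).
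- [Z] R. Zeidler, *Positive scalar curvature and product formulas for secondary index invariants*, J. Topol. 9 (2016).
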